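\documentclass[prd,aps,nofootinbib,12pt]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{How large can the isospin ratios in $B\to a_1(1260)K$ and $B\to b_1(1235)K$ decays be in the standard model?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ratios $R_1=\Gamma(a_1^-\bar K^0)/\Gamma(a_1^+K^-)$ and $R_2=\Gamma(b_1^0K^-)/\Gamma(b_1^+K^-)$ are measured to be about twice as large as factorization predicts. We bound them for arbitrary strong dynamics. In the flavor SU(3) limit, with the dominant electroweak penguins included and no topology dropped, we derive closed inequalities between these rates and the $b\to d$ rates. The coefficient controlling each inequality is shown to be optimal. Central inputs and factorizable SU(3) breaking give $R_2\le 0.70+0.13\sqrt\Sigma+0.008\,\Sigma$, where $\Sigma$ is the sum of three $B\to K_1\bar K$ branching ratios in units of $10^{-6}$. Any hadronic explanation of the central value of $R_2$, including final state interactions, then requires $\Sigma>8$. For $R_1$ we construct standard model amplitudes that reproduce all six measured $a_1$ rates. We also show that every such solution needs either sizable $K_1\bar K$ rates or a color-suppressed amplitude well above the color-allowed one.
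\end{abstract}

\maketitle

\section{Introduction}

Most of the decays $B\to A\pi$ and $B\to AK$, with $A=a_1(1260)$ or $b_1(1235)$, have been studied by BaBar~\cite{BaBarA,BaBarB}, and Belle has measured $B^0\to a_1^\pm\pi^\mp$ with its full data set~\cite{Belle}. Two ratios of CP-averaged widths stand out:
\begin{equation}\label{eq:R}
R_1=\frac{\Gamma(B^-\to a_1^-\bar K^0)}{\Gamma(\bar B^0\to a_1^+K^-)}=1.99\pm0.59,\qquad
R_2=\frac{\Gamma(B^-\to b_1^0K^-)}{\Gamma(\bar B^0\to b_1^+K^-)}=1.14\pm0.33 .
\end{equation}
Penguin dominance would give $1$ and $1/2$.

These decays have been computed in naive factorization~\cite{NF} and in QCD factorization (QCDF)~\cite{CY}. Wang, Li and L\"u~\cite{WLL} obtained $(R_1,R_2)=(1.16,0.54)$ in the perturbative QCD approach and $(0.91,0.50)$ in the soft-collinear effective theory. They left both ratios as open problems, and named large electroweak penguins, final state interactions and new physics as possible causes. Calculations of this kind cannot tell whether the fault lies with the hadronic model or with the standard model (SM).

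Flavor symmetry can address that question. For $B\to\pi K$, rate bounds go back to Fleischer and Mannel~\cite{FM}. Electroweak penguins were related to trees in Refs.~\cite{NR,GPY}, and rescattering was treated in Refs.~\cite{Fl,Ne}. Grossman, Ligeti, Nir and Quinn bounded $b\to s$ amplitudes by sums of square roots of $b\to d$ rates~\cite{GLNQ}. Gronau and Zupan applied SU(3) to the angle $\alpha$ in $B\to a_1\pi$~\cite{GZ}. The closest work is Gronau's analysis of $B\to VP$~\cite{Gr}, which contains the amplitude decomposition for two distinct octets. It bounds the ratio of the two {\it charged} $B$ decays, to first order and without rescattering. That ratio is neither $R_1$ nor $R_2$.

In this paper we derive bounds for all three ratios. They keep every annihilation and rescattering amplitude and involve no expansion in the tree-to-penguin ratio. We prove that their leading coefficients are optimal, and use them to find what the SM needs in order to give each number in Eq.~\eqref{eq:R}.

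\section{The flavor SU(3) approach}

With $\lambda_x=V_{xb}V_{xD}^*$ and $D=d,s$, the weak Hamiltonian is~\cite{BBL}
\begin{equation}
{\cal H}=\frac{G_F}{\sqrt2}\Big[\sum_{x=u,c}\lambda_x(C_1O_1^x+C_2O_2^x)-\lambda_t\sum_{i=3}^{10}C_iO_i\Big],
\end{equation}
where $O_1^u=(\bar Db)(\bar uu)$ and $O_2^u=(\bar ub)(\bar Du)$ are products of color-singlet $V-A$ currents. We make two approximations. The matrix elements are taken to be SU(3) symmetric. The operators $O_{7,8}$, whose coefficients are a few percent of $C_9$, are dropped together with other electromagnetic corrections.

Since $\frac32\sum_{x=u,d,s}e_x\bar xx=\frac32\bar uu-\frac12\sum_x\bar xx$, we have $O_9=\frac32O_1^u$ and $O_{10}=\frac32O_2^u$ up to flavor triplets. The charm operators, the QCD penguins and the chromomagnetic operator are triplets too. Define $Q=C_2O_2^u+C_1O_1^u$ and $\tilde Q=C_2O_1^u+C_1O_2^u$. Eliminating $\lambda_c$ gives
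\begin{equation}\label{eq:H}
{\cal H}=\frac{G_F}{\sqrt2}\Big\{\lambda_u\,[Q+{\rm triplet}]-\lambda_t\,\big[\tfrac32(\kappa\tilde Q+\kappa'Q)+{\rm triplet}\big]\Big\},\qquad
\kappa\pm\kappa'=\frac{C_9\pm C_{10}}{C_2\pm C_1}.
\end{equation}

We first recover the decomposition of Ref.~\cite{Gr} in the form we need. The operator $(\bar q_ib)(\bar q_jq_m)$ creates quarks $i,j$ and an antiquark $\bar m$. It is $O_2^u$ for $(i,j,m)=(u,D,u)$, and $O_1^u$ after $i\leftrightarrow j$. The matrix elements of $Q$ and $\tilde Q$ are therefore one and the same invariant function of the flavors, evaluated with $i$ and $j$ interchanged.

Such a function has four upper and four lower indices, so it is a linear combination of Kronecker contractions. Let $\bar n$ be the spectator and $x$ a summed flavor. For traceless octets $A$ and $P$, the contractions that take no trace of the operator are
\begin{eqnarray}
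T_A:\ A=(i\bar n),\ P=(j\bar m),&\quad& N_A:\ \delta_{in},\ P=(j\bar x),\ A=(x\bar m),\nonumber\\
C_A:\ A=(j\bar n),\ P=(i\bar m),&\quad& E_A:\ \delta_{jn},\ P=(i\bar x),\ A=(x\bar m),
\end{eqnarray}
and $T_P,C_P,N_P,E_P$, obtained by $A\leftrightarrow P$. The other contractions, and all triplet operators, give three structures. These are $P_A$ with $P=(D\bar x)$ and $A=(x\bar n)$, its partner $P_P$, and $Z$ with $\delta_{Dn}{\rm tr}(AP)$. Up to triplets, replacing $Q$ by $\tilde Q$ thus amounts to
\begin{equation}\label{eq:swap}
T_M\leftrightarrow C_M,\qquad N_M\leftrightarrow E_M\qquad(M=A,P).
\end{equation}
The $\lambda_u$ amplitudes are listed in table~\ref{tab:amp}. We normalize amplitudes so that their CP-averaged squares are branching ratios in units of $10^{-6}$, multiplied by $\tau_{B^0}/\tau_{B^-}$ for $B^-$ decays.

\begin{table}
\caption{Coefficients of $\lambda_u$, with $|V_{ub}V_{ud}|$ absorbed. $K_1$ means $K_{1A}$ for $A=a_1$ and $K_{1B}$ for $A=b_1$. The neutral isovectors are $(u\bar u-d\bar d)/\sqrt2$. The rates $\Gamma_f$ and $X_i$ include the squares of the prefactors shown.}\label{tab:amp}
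\begin{tabular}{|l|c|l|}\hline\hline
Amplitude & Rate & $\lambda_u$ part\\\hline
${\cal A}(B^-\to A^-\bar K^0)$ & $\Gamma_1$ & $P_A+N_A$\\
${\cal A}(\bar B^0\to A^+K^-)$ & $\Gamma_2$ & $P_A+T_A$\\
$\sqrt2{\cal A}(B^-\to A^0K^-)$ & $\Gamma_3$ & $P_A+N_A+T_A+C_P$\\
$\sqrt2{\cal A}(\bar B^0\to A^0\bar K^0)$ & $\Gamma_4$ & $-P_A+C_P$\\\hline
${\cal A}(\bar B^0\to A^+\pi^-)$ & $X_1$ & $d_1=T_A+P_A+E_P+Z$\\
${\cal A}(\bar B^0\to A^-\pi^+)$ & $X_2$ & $d_2=T_P+P_P+E_A+Z$\\
$\sqrt2{\cal A}(B^-\to A^0\pi^-)$ & $X_3$ & $d_3=T_A+C_P+P_A+N_A-P_P-N_P$\\
$\sqrt2{\cal A}(B^-\to A^-\pi^0)$ & $X_4$ & $d_4=T_P+C_A+P_P+N_P-P_A-N_A$\\
$2{\cal A}(\bar B^0\to A^0\pi^0)$ & $X_5$ & $d_5=-C_A-C_P+E_A+E_P+P_A+P_P+2Z$\\\hline
${\cal A}(B^-\to K_1^-K^0)$ & $Y_1$ & $k_1=P_A+N_A$\\
${\cal A}(B^-\to K_1^0K^-)$ & $Y_2$ & $k_2=P_P+N_P$\\
${\cal A}(\bar B^0\to K_1^+K^-)$ & $Y_3$ & $k_3=E_P+Z$\\
${\cal A}(\bar B^0\to K_1^-K^+)$ & $Y_4$ & $k_4=E_A+Z$\\
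${\cal A}(\bar B^0\to \bar K_1^0K^0)$ & $Y_5$ & $k_5=P_A+Z$\\
${\cal A}(\bar B^0\to K_1^0\bar K^0)$ & $Y_6$ & $k_6=P_P+Z$\\\hline\hline
\end{tabular}
\end{table}

For $b\to s$ decays we choose the overall phase so that $\lambda_t=-|\lambda_t|$ and $\lambda_u=|\lambda_u|e^{-i\gamma_s}$, and we define
\begin{equation}
\epsilon=\Big|\frac{V_{us}}{V_{ud}}\Big|,\qquad
q=-\frac32\kappa\Big|\frac{\lambda_t}{\lambda_u}\Big|,\qquad
g=\cos\gamma_s+\frac32\kappa'\Big|\frac{\lambda_t}{\lambda_u}\Big|,\qquad s_\gamma=\sin\gamma_s .
\end{equation}
Write the four $B\to AK$ amplitudes as $e_f-io_f$ and their CP conjugates as $e_f+io_f$. The rates and direct CP asymmetries are then
\begin{equation}\label{eq:rate}
\Gamma_f=|e_f|^2+|o_f|^2,\qquad \Gamma_fA_f^{CP}=2\,{\rm Im}(e_f^*o_f).
\end{equation}
Triplets contribute to these four modes in the pattern $(1,1,1,-1)$. Table~\ref{tab:amp} and Eqs.~\eqref{eq:H} and \eqref{eq:swap} therefore give
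\begin{eqnarray}
(e_1,\dots,e_4)&=&(p,\ p+\epsilon\delta_1,\ p+\epsilon\delta_3,\ -p+\epsilon\delta_2),\nonumber\\
(o_1,\dots,o_4)&=&\epsilon s_\gamma\,(k_1,\ k_1+t,\ k_1+t+c',\ c'-k_1),\label{eq:eo}
\end{eqnarray}
where $p$ is an arbitrary complex number and
\begin{eqnarray}
&&\delta_1=g\,t-q\,c,\qquad \delta_2=g\,c'-q\,t',\qquad \delta_3=\delta_1+\delta_2,\label{eq:delta}\\
&&t=T_A-N_A,\quad c=C_A-E_A,\quad c'=C_P+N_A,\quad t'=T_P+E_A.\nonumber
\end{eqnarray}

The eleven $b\to d$ entries of the table obey the isospin relation
\begin{equation}\label{eq:pent}
d_1+d_2-d_3-d_4-d_5=0
\end{equation}
and no other constraint. To see this, set $Z=0$. The six $k_j$ then fix $P_M$, $E_M$ and $N_M$, after which $d_1,\dots,d_4$ fix $T_A,T_P,C_P,C_A$ in turn. Inverting the table gives
\begin{eqnarray}
t=d_1-k_1-k_3,&\qquad& c=d_4-d_2+k_1-k_2+k_6,\nonumber\\
t'=d_2-k_6,&\qquad& c'=d_3-d_1+k_2+k_3,\label{eq:inv}
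\end{eqnarray}
and hence
\begin{eqnarray}
\delta_1&=&g\,d_1+q(d_2-d_4)-(g+q)k_1+q\,k_2-g\,k_3-q\,k_6,\nonumber\\
\delta_2&=&g(d_3-d_1)-q\,d_2+g(k_2+k_3)+q\,k_6,\label{eq:dd}\\
\delta_3&=&g\,d_3-q\,d_4+(g+q)(k_2-k_1).\nonumber
\end{eqnarray}

Recent work on $B\to\pi K$ and $\rho K^*$ uses a stronger relation between electroweak penguins and trees, attributed to isospin alone (Eq.~(25) of Ref.~\cite{BBJLR}). In our notation it reads $c=t$ and $t'=c'$. We do not impose it. By Eq.~\eqref{eq:inv}, these four numbers can take any values for SU(3)-symmetric, and hence isospin-symmetric, amplitudes.

\section{Bounds from the $b\to d$ decay rates}

Up to an overall phase, a $B\to A\pi$ amplitude and its CP conjugate are $W_i-e^{\pm i\alpha}d_i$, where $W_i$ is the whole $\lambda_t$ part. As in Ref.~\cite{FM}, completing the square gives
\begin{equation}\label{eq:X}
X_i=|W_i-d_i\cos\alpha|^2+|d_i|^2\sin^2\alpha ,
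\end{equation}
and likewise for the $Y_j$. Whatever the $\lambda_t$ parts are, it follows that
\begin{equation}\label{eq:con}
|d_i|\le r_i\equiv\frac{\sqrt{X_i}}{\sin\alpha},\qquad
\sum_{j=1,2,3,6}|k_j|^2\le\sigma^2\equiv\frac{\Sigma}{\sin^2\alpha},\qquad \Sigma\equiv Y_1+Y_2+Y_3+Y_6 .
\end{equation}

We now maximize each $|\delta_a|$ subject to Eqs.~\eqref{eq:pent} and \eqref{eq:con}. By Eq.~\eqref{eq:dd}, $\delta_a=\sum_il_id_i+\sum_jh_jk_j$ with real coefficients. The two sums can be varied independently. By the Cauchy--Schwarz inequality, the largest modulus of the second is $\sigma(\sum_j h_j^2)^{1/2}$, reached for $k_j\propto h_j$.

For the first sum, let $\nu=(1,1,-1,-1,-1)$. Equation~\eqref{eq:pent} gives, for every real $z$,
\begin{equation}
\Big|\sum_il_id_i\Big|=\Big|\sum_i(l_i+z\nu_i)d_i\Big|\le F(z)\equiv\sum_ir_i\,|l_i+z\nu_i| .
\end{equation}
The function $F$ is convex and piecewise linear, so it has a minimum at one of the points $z_*=-l_i/\nu_i$. Zero lies between the left and right slopes at that point. Hence there are numbers $\eta_i\in[-1,1]$, equal to ${\rm sgn}(l_i+z_*\nu_i)$ whenever $l_i+z_*\nu_i\neq0$, such that $\sum_ir_i\eta_i\nu_i=0$. The choice $d_i=r_i\eta_i$ satisfies all the constraints and gives $\sum_il_id_i=F(z_*)$.

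In each case there are three candidates for $z_*$. For $0<g<q$, the exact maxima $\Delta_a=\max|\delta_a|$ are therefore
\begin{eqnarray}
\Delta_1&=&\min\big\{g r_1+q(r_2+r_4),\ \ (q-g)(r_2+r_4)+g(r_3+r_5),\nonumber\\
&&\qquad\ (q-g)r_1+q(r_3+r_5)\big\}+\sigma\sqrt{(g+q)^2+g^2+2q^2},\label{eq:D1}\\
\Delta_2&=&\min\big\{g(r_1+r_3)+q r_2,\ \ (q-g)r_2+g(r_4+r_5),\nonumber\\
&&\qquad\ (q-g)(r_1+r_3)+q(r_4+r_5)\big\}+\sigma\sqrt{2g^2+q^2},\label{eq:D2}\\
\Delta_3&=&\min\big\{g r_3+q r_4,\ \ g(r_1+r_2+r_5)+(g+q)r_4,\nonumber\\
&&\qquad\ q(r_1+r_2+r_5)+(g+q)r_3\big\}+\sigma\sqrt2\,(g+q).\label{eq:D3}
\end{eqnarray}

The CP-odd parts are bounded by the same rates. Equation~\eqref{eq:inv} gives $k_1+t=d_1-k_3$ and $k_1+t+c'=d_3+k_2$. Thus $|o_f|\le\epsilon s_\gamma n_f$, with
\begin{equation}
(n_1,\dots,n_4)=(\sigma,\ r_1+\sigma,\ r_3+\sigma,\ \bar r+\sqrt3\sigma),\qquad \bar r=\min\{r_1+r_3,\ r_2+r_4+r_5\}.
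\end{equation}
Assign $a=1$ to the pair of modes $\{1,2\}$, $a=2$ to $\{2,3\}$ and $\{1,4\}$, and $a=3$ to $\{1,3\}$ and $\{2,4\}$. For each pair $\{f,f'\}$, Eq.~\eqref{eq:eo} shows that $|e_f|\le|e_{f'}|+\epsilon|\delta_a|$. Since $|e_{f'}|^2\le\Gamma_{f'}$, we obtain our main result:
\begin{equation}\label{eq:main}
\boxed{\ \Gamma_f\le\big(\sqrt{\Gamma_{f'}}+\epsilon\Delta_a\big)^2+\epsilon^2s_\gamma^2n_f^2\ }
\end{equation}
It holds for both orderings of each pair, so it bounds each ratio from above and from below. It has the following properties.
\begin{itemize}

\item Charming penguins, annihilation and final state interactions may have any size and any phase. The dominant amplitude $p$ is never related to a $b\to d$ amplitude, so SU(3) breaking in $p$ plays no role.

\item The coefficient $\Delta_a$ cannot be lowered by using upper limits on these $b\to d$ rates alone. Take the maximizing $d_i$ and $k_j$ found above, and choose the phase of $p$ so that $|e_f|=|e_{f'}|+\epsilon\Delta_a$. Then $\sqrt{\Gamma_f}-\sqrt{\Gamma_{f'}}=\epsilon\Delta_a+{\cal O}(\epsilon^2)$. For $\alpha=90^\circ$, the $b\to d$ rates of this solution exceed $|d_i|^2$ and $|k_j|^2$ only by the squares of the $\lambda_t$ parts. At fixed $p$ and $q$ these are also of second order in the Cabibbo angle.

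\item For the pair $\{2,3\}$, which defines $R_2$, the amplitude $k_1$ drops out. In that case $\Sigma$ can be reduced to $Y_2+Y_3+Y_6$.

\item $K_1(1270)$ and $K_1(1400)$ are an orthogonal rotation of $K_{1A}$ and $K_{1B}$. Up to phase space, a lower bound on $\Sigma$ therefore also bounds the summed rates of the two physical states, for any mixing angle.

\item The derivation applies to any two distinct octets. Equation~(47) of Ref.~\cite{Gr} follows by taking the first entry of $\Delta_3$, setting $\sigma=0$ and linearizing.
\end{itemize}

The same method controls the remainder of the isospin rate sum rule~\cite{GR}. In Eq.~\eqref{eq:eo} the amplitudes $p$ and $k_1$ cancel from the combination
\begin{equation}
{\cal S}\equiv\Gamma_3+\Gamma_4-\Gamma_1-\Gamma_2=2\epsilon^2\,{\rm Re}\big[\delta_2^*\delta_3+s_\gamma^2c'^*(t+c')\big].
\end{equation}
Using Eq.~\eqref{eq:inv} once more, we find
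\begin{equation}\label{eq:S}
|{\cal S}|\le2\epsilon^2\big[\Delta_2\Delta_3+s_\gamma^2(\bar r+\sqrt2\sigma)(r_3+\sqrt2\sigma)\big].
\end{equation}

\section{Numerical Results}

All numbers below follow by direct substitution, and no fit is performed. We use~\cite{PDG} $|V_{us}|=0.225$, $|V_{ub}|=3.73\times10^{-3}$, $|V_{ts}|=41.1\times10^{-3}$, $|V_{td}|=8.58\times10^{-3}$, $\gamma=65.7^\circ$, $\alpha=91.6^\circ$ and $\tau_{B^-}/\tau_{B^0}=1.076$. Unitarity gives $\gamma_s=64.6^\circ$. With $\kappa+\kappa'=-1.139/129$ and $\kappa-\kappa'=-1.107/129$~\cite{Gr}, we have
\begin{equation}
g=0.42,\qquad q=0.64,\qquad s_\gamma=0.90,\qquad \sin\alpha=1.00 .
\end{equation}
The symmetry limit is $\epsilon=0.23$. Our default is $\epsilon=0.28$, which includes the usual factor $f_K/f_\pi$, and we also show $\epsilon=0.35$. This rescaling is an estimate of SU(3) breaking and is not part of the proof. The data are collected in table~\ref{tab:data}.

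\begin{table}
\caption{Measured rates~\cite{BaBarA,BaBarB,Belle} in the normalization of table~\ref{tab:amp}, with 90\% C.L. limits in parentheses. We use $X_{1,2}=\frac12(1\mp\Delta C)\,{\cal BR}(A^\pm\pi^\mp)$. For $a_1$, the BaBar--Belle averages with scaled errors are ${\cal BR}=25.9\pm5.2$ and $\Delta C=0.43\pm0.14$. For $b_1$, $\Delta C=-1.04\pm0.24$ is moved to the physical boundary $-1$, and the limit on $X_2$ uses a flat prior on $X_2\ge0$. The last column is the solution in Eq.~\eqref{eq:sol}.}\label{tab:data}
\begin{tabular}{|c|c|c|c|}\hline\hline
 & $b_1$, exp. & $a_1$, exp. & $a_1$, Eq.~\eqref{eq:sol}\\\hline
$\Gamma_1$ & $8.9\pm1.8$ & $32.4\pm6.2$ & 32.5\\
$\Gamma_2$ & $7.4\pm1.4$ & $16.3\pm3.7$ & 16.2\\
$\Gamma_3$ & $16.9\pm3.7$ & --- & 21.0\\
$\Gamma_4$ & $10.2\pm3.7$ & --- & 29.3\\\hline
$X_1$ & $10.9\pm2.0$ & $7.3\pm2.3$ & 7.4\\
$X_2$ & $0\pm1.3\ (<2.0)$ & $18.6\pm4.1$ & 18.5\\
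$X_3$ & $12.5\pm3.7$ & $37.9\pm10.8$ & 38.2\\
$X_4$ & $3.3\pm1.7\ (<6.1)$ & $49.1\pm12.6$ & 48.5\\
$X_5$ & $1.6\pm3.3\ (<7.6)$ & --- & 56.0\\\hline\hline
\end{tabular}
\end{table}

For $b_1$ the central values are $(r_1,\dots,r_5)=(3.30,\,0,\,3.53,\,1.83,\,1.26)$. The second entry in Eq.~\eqref{eq:D2} is the smallest, so $\Delta_2=1.30+0.873\,\sigma$. The optimization matters here: the plain triangle inequality, which is the first entry, gives $2.87$ in place of $1.30$. Equation~\eqref{eq:main} becomes $\Gamma_3\le10.30+1.96\,\sigma+0.123\,\sigma^2$. Since $R_2=\Gamma_3/(2\Gamma_2)$,
\begin{equation}\label{eq:R2}
R_2\le0.70+0.13\sqrt\Sigma+0.008\,\Sigma .
\end{equation}
The reverse inequality gives $R_2\ge0.33$ at $\Sigma=0$. To reach $\Gamma_3=16.9$ one needs $\sigma\ge2.86$, that is,
\begin{equation}\label{eq:need}
\frac{\tau_{B^0}}{\tau_{B^-}}{\cal BR}(B^-\to K_{1B}^0K^-)+{\cal BR}(\bar B^0\to K_{1B}^+K^-)+{\cal BR}(\bar B^0\to K_{1B}^0\bar K^0)>8\times10^{-6}.
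\end{equation}
Table~\ref{tab:R2} shows how these results depend on the inputs.

\begin{table}
\caption{Upper bound on $R_2$ for $\Gamma_2=7.4$, and the value of $\Sigma$ below which $\Gamma_3=16.9$ is impossible.}\label{tab:R2}
\begin{tabular}{|l|c|c|c|c|c|}\hline\hline
$B\to b_1\pi$ inputs & $\epsilon$ & $\Sigma=0$ & $\Sigma=1$ & $\Sigma=4$ & $\Sigma_{\min}$\\\hline
central & 0.23 & 0.65 & 0.76 & 0.88 & 15.5\\
central & 0.28 & 0.70 & 0.84 & 0.99 & 8.2\\
central & 0.35 & 0.76 & 0.96 & 1.17 & 3.5\\
$X_2,X_4,X_5$ all at their limits & 0.28 & 0.85 & 1.00 & 1.17 & 3.5\\\hline\hline
\end{tabular}
\end{table}

For $a_1$ we have $(r_1,\dots,r_4)=(2.70,\,4.31,\,6.16,\,7.01)$, and $r_5$ is unmeasured. Equation~\eqref{eq:main} allows the central value of $R_1$ once $0.64\,r_5+1.46\,\sigma\ge1.4$, which is a mild condition. The individual amplitudes, however, are strongly constrained. The proof of Eq.~\eqref{eq:main} also holds with $|\delta_1|$ in place of $\Delta_1$, so the central $a_1K$ rates require $|\delta_1|\ge5.83$ for $\sigma\le2$. Together with $|\delta_1|\le g|t|+q|c|$ and Eq.~\eqref{eq:inv}, this gives
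\begin{equation}\label{eq:c}
|t|\le2.70+1.41\,\sigma,\qquad |c|\ge7.3-0.93\,\sigma\qquad(\sigma\le2).
\end{equation}
Thus $|c/t|\ge2.7$ for $\Sigma=0$, and $|c/t|\ge1.5$ for $\Sigma=1$.

Solutions of this kind exist. Take
\begin{equation}\label{eq:sol}
p=5.7,\qquad T_A=-2.6,\qquad T_P=-4.3,\qquad C_P=-3.5,\qquad C_A=8.6+5.4\,i ,
\end{equation}
and set all other independent amplitudes to zero. Equation~\eqref{eq:eo} gives
\begin{equation}
e=(5.70,\ 3.85-0.97i,\ 4.21-0.97i,\ -5.34),\qquad o=(0,\ -0.66,\ -1.54,\ -0.88).
\end{equation}
The $\lambda_t$ part of each topology in $b\to d$ is $-\rho$ times its value in $b\to s$, where $\rho=|V_{td}V_{us}|/(\epsilon|V_{ts}V_{ud}|)=0.172$. The $W_i$ are therefore read from table~\ref{tab:amp} with $P_A\to-\rho p$, $T_M\to\rho\epsilon q\,C_M$ and $C_M\to\rho\epsilon q\,T_M$. The $\kappa'$ term is below the precision shown. We find
\begin{eqnarray}
d&=&(-2.6,\ -4.3,\ -6.1,\ 4.3+5.4i,\ -5.1-5.4i),\nonumber\\
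W&=&(-0.71+0.17i,\ -0.11,\ -0.85+0.17i,\ 0.79,\ -0.77).
\end{eqnarray}
Equations~\eqref{eq:rate} and \eqref{eq:X} now give the last column of table~\ref{tab:data}. All six measured rates are reproduced to better than $2\%$, and $R_1=2.0$.

The direct CP asymmetries of $a_1^-\bar K^0$ and $a_1^+K^-$ in this solution are $0$ and $-0.08$, while the data are $0.12\pm0.11$ and $-0.16\pm0.12$. With the definitions of Refs.~\cite{GZ,Belle}, the $a_1^\pm\pi^\mp$ parameters are
\begin{equation}
({\cal A}_{CP},C,\Delta C,S,\Delta S)=(0.03,\,-0.05,\,0.43,\,-0.31,\,0.01).
\end{equation}
Each is within $1.3$ standard deviations of the Belle value. (BaBar and Belle disagree on $S$.) Equation~\eqref{eq:sol} only establishes existence. We know of no dynamics that would produce so large a $C_A$.

These results bear on the explanations proposed in Ref.~\cite{WLL} as follows.
\begin{itemize}

\item Final state interactions can explain the central value of $R_2$ only if three modes without any tree emission amplitude together have a rate comparable to that of $\bar B^0\to b_1^+\pi^-$. QCDF puts these modes at the level of $10^{-8}$--$10^{-7}$~\cite{CY}. The one large $K_1\bar K$ mode found there corresponds to $Y_5$ and does not enter Eq.~\eqref{eq:need}. Annihilation may be larger in perturbative QCD~\cite{Zh}. We know of no measurement of these modes.

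\item Electroweak penguins enter $\delta_2$ through $q(d_2-k_6)$. Increasing $q$ does not help $R_2$ if both $\bar B^0\to b_1^-\pi^+$ and $\bar B^0\to K_{1B}^0\bar K^0$ are negligible. This statement does not rely on factorization or on the vanishing of $f_{b_1}$.

\item The enhancement $a_2\simeq0.5$, proposed for $B^-\to a_1\pi$, pushes $R_1$ towards $1$. It corresponds to $c/t\simeq0.5$, close to the zero of $\delta_1$ at $c/t=g/q=0.66$. For any real $c/t$ between $0$ and $1$ we have $|\delta_1|\le g|t|$. This gives $R_1\le1.16$ for $\Sigma=0$ and $R_1\le1.26$ for $\Sigma=1$.

\item The present errors do not allow a claim of new physics. For $b_1$, the difference $\Gamma_3-\Gamma_2=9.5\pm3.9$ is $2.4$ standard deviations from zero. For $\Sigma=1$, however, $\Gamma_3$ exceeds its bound of $12.4$ by only $1.2$ times its own error. At the same $\Sigma$, Eq.~\eqref{eq:S} gives $|{\cal S}|\le4.2$, while the data give ${\cal S}=10.8\pm5.7$.
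\end{itemize}

\section{Summary}

We have bounded the isospin ratios in $B\to a_1K$ and $B\to b_1K$ by $b\to d$ rates. The inequality~\eqref{eq:main} is exact in the SU(3) limit once the small electromagnetic terms beyond $O_{9,10}$ are dropped, and its leading coefficients are optimal. SU(3) breaking has been estimated rather than bounded.

The two ratios turn out to be of different kinds. The central value of $R_1$ is compatible with the SM and with all measured $a_1\pi$ rates, but it requires the large color-suppressed amplitude of Eq.~\eqref{eq:c} unless the $K_1\bar K$ rates are sizable. The ratio $R_2$ has the ceiling~\eqref{eq:R2}, which no choice of strong amplitudes can raise. If improved data confirm the present $b_1$ rates and show that the three modes in Eq.~\eqref{eq:need} add up to less than about $10^{-6}$, a hadronic explanation would need much larger SU(3) breaking than we have considered.

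\begin{thebibliography}{99}

\bibitem{BaBarA} B.~Aubert {\it et al.} [BABAR Collaboration], Phys.\ Rev.\ Lett.\ {\bf 97}, 051802 (2006); {\bf 98}, 181803 (2007); {\bf 99}, 261801 (2007); {\bf 100}, 051803 (2008).

\bibitem{BaBarB} B.~Aubert {\it et al.} [BABAR Collaboration], Phys.\ Rev.\ Lett.\ {\bf 99}, 241803 (2007); arXiv:0805.1217.

\bibitem{Belle} J.~Dalseno {\it et al.} [Belle Collaboration], Phys.\ Rev.\ D {\bf 86}, 092012 (2012) [arXiv:1205.5957].

\bibitem{NF} V.~Laporta, G.~Nardulli and T.~N.~Pham, Phys.\ Rev.\ D {\bf 74}, 054035 (2006); G.~Calderon, J.~H.~Munoz and C.~E.~Vera, Phys.\ Rev.\ D {\bf 76}, 094019 (2007).

\bibitem{CY} H.~Y.~Cheng and K.~C.~Yang, Phys.\ Rev.\ D {\bf 76}, 114020 (2007) [arXiv:0709.0137].

\bibitem{WLL} W.~Wang, R.~H.~Li and C.~D.~L\"u, arXiv:0806.2510.

\bibitem{FM} R.~Fleischer and T.~Mannel, Phys.\ Rev.\ D {\bf 57}, 2752 (1998).

\bibitem{NR} M.~Neubert and J.~L.~Rosner, Phys.\ Lett.\ B {\bf 441}, 403 (1998) [arXiv:hep-ph/9808493].

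\bibitem{GPY} M.~Gronau, D.~Pirjol and T.~M.~Yan, Phys.\ Rev.\ D {\bf 60}, 034021 (1999).

\bibitem{Fl} R.~Fleischer, arXiv:hep-ph/9802433.

\bibitem{Ne} M.~Neubert, arXiv:hep-ph/9812396.

\bibitem{GLNQ} Y.~Grossman, Z.~Ligeti, Y.~Nir and H.~Quinn, Phys.\ Rev.\ D {\bf 68}, 015004 (2003).

\bibitem{GZ} M.~Gronau and J.~Zupan, arXiv:hep-ph/0512148.

\bibitem{Gr} M.~Gronau, Phys.\ Rev.\ D {\bf 62}, 014031 (2000) [arXiv:hep-ph/9911429].

\bibitem{BBL} G.~Buchalla, A.~J.~Buras and M.~E.~Lautenbacher, Rev.\ Mod.\ Phys.\ {\bf 68}, 1125 (1996).

\bibitem{BBJLR} B.~Bhattacharya, M.~Bouchard, A.~Jean, D.~London and I.~Ray, arXiv:2607.27202.

\bibitem{GR} M.~Gronau and J.~L.~Rosner, arXiv:hep-ph/0608040, and references therein.

\bibitem{PDG} S.~Navas {\it et al.} [Particle Data Group], Phys.\ Rev.\ D {\bf 110}, 030001 (2024).

\bibitem{Zh} Z.~Q.~Zhang {\it et al.}, arXiv:1410.5026.

\end{thebibliography}
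\end{document}
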